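\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bU}{\mathbf U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B^*}
\newcommand{\Fr}{\mathbf{Fr}}
\newcommand{\dFr}{\mathbf{Fr}^*}
\newcommand{\dSp}{\mathbf{Fr}'^{,*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bi}{\mathbf i}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tp}{top}

\newtheorem{theorem}{Theorem}
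\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Quantum Frobenius splittings and real basis elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dual canonical basis elements on which the dual quantum Frobenius morphism is the $l$-th power map for all odd $l$ coprime to the root lengths. In every symmetrizable type they are exactly the strongly real elements, and on them the dual of Lusztig's splitting extracts $l$-th roots. Both formulas extend, as a form of Langlands duality, to every root of unity at which Lusztig's maps are defined. This generalises a theorem of Song on cluster monomials and supplies its converse.
\end{abstract}

\maketitle

\section{Introduction}

Fix a symmetrizable Kac--Moody algebra $\mathfrak g$ with positive part $\mathfrak n$ and simple roots $\alpha_i$ ($i\in I$), and put $d_i=(\alpha_i,\alpha_i)/2$. Let $\bU$ be the integral form of $U_q(\mathfrak n)$ generated by the divided powers $e_i^{(n)}$. Let $\bA$ be its graded dual and $\bB\subset\bA$ the dual canonical basis. Subscripts, as in $\bA_\eps$ and ${}_\eps x$, indicate a specialisation of $q$.

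Call a root of unity $\eps$ \emph{good} if its order $l$ is odd and coprime to every $d_i$. For such $\eps$, Lusztig's quantum Frobenius morphism and its splitting \cite{Lu} have duals $\dFr:\bA_1\to\bA_\eps$ and $\dSp:\bA_\eps\to\bA_1$. McGerty \cite[Remark 5.10]{Mc} asked how Lusztig's maps interact with the canonical basis. Baumann \cite{Bau} proved compatibility up to a filtration, and found basis elements in types $A_5$ and $D_4$ where exact compatibility fails. R\"ohrich \cite{Ro} recently found failures in all finite types other than $A_1,\dots,A_4$ and $B_2$. Both authors observed that their examples occur at Leclerc's imaginary vectors \cite{Le}.

In the positive direction, Song \cite[Theorem 1]{So} proved that every quantum cluster monomial $\bx^\ba$ of a quantum unipotent subgroup $\bA(\mathfrak n(w))\subset\bA$ satisfies
\begin{equation}\label{eq:song}
\dFr({}_1\bx^\ba)={}_\eps\bx^{l\ba},\qquad \dSp({}_\eps\bx^\ba)={}_1\bx^{\ba/l}
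\end{equation}
for good $\eps$, the last term being $0$ unless $l$ divides $\ba$.

We find the exact range of these formulas. An element $b\in\bB$ is \emph{strongly real} if $b^n\in q^\ZZ\bB$ for all $n\geq1$. In symmetric type this is the same as being \emph{real}, that is, $b^2\in q^\ZZ\bB$ \cite{KKKO15}.

\begin{theorem}\label{thm:main}
For $b\in\bB$ the following are equivalent.
\begin{enumerate}
\item[(a)] $b$ is strongly real.
\item[(b)] $\dFr({}_1b)={}_\eps b^l$ for every good $\eps$.
\item[(c)] ${}_\eps b^l$ lies in the image of $\dFr$ for infinitely many good $\eps$.
\end{enumerate}
If they hold and $\eps$ is good, then $\dSp({}_\eps b)={}_1c$ when $b\in q^\ZZ c^l$ for some $c\in\bB$, and $\dSp({}_\eps b)=0$ when there is no such $c$.
\end{theorem}

Up to powers of $q^{1/2}$, cluster monomials are strongly real elements of $\bB$ \cite{KKKO18,Qin}. Theorem \ref{thm:main} uses no cluster structure, and it also covers elements lying in no $\bA(\mathfrak n(w))$. The word ``infinitely'' in (c) cannot be dropped: for any finite set of good roots of unity there is an imaginary element, for a suitable $\mathfrak g$, which satisfies the identity in (b) at all of them. Examples for both claims are in \S\ref{sec:sharp}.

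We also remove the conditions that $l$ be odd and coprime to the $d_i$. At a general root of unity, Lusztig's maps relate $\mathfrak g$ to a second algebra $\mathfrak g^\diamond$, which is the Langlands dual of $\mathfrak g$ when every $d_i$ divides the order of $\eps^2$. We call $\eps$ \emph{admissible} if the two maps are defined (\S\ref{sec:frob}). Their duals are then $\dFr:\bA^\diamond_\eps\to\bA_\eps$ and $\dSp:\bA_\eps\to\bA^\diamond_\eps$. Let $l_i$ be the order of $\eps^{2d_i}$.

\begin{theorem}\label{thm:all}
Let $\eps$ be admissible. There is an injection $S:\bB_\diamond\to\bB$ which multiplies each string coordinate of colour $i$ by $l_i$. An element $c\in\bB_\diamond$ is strongly real if and only if $Sc$ is. For strongly real $c\in\bB_\diamond$ and $b\in\bB$,
\[
\dFr({}_\eps c)={}_\eps(Sc),\qquad
\dSp({}_\eps b)=\begin{cases}{}_\eps(S^{-1}b)&\text{if }b\in S(\bB_\diamond),\\0&\text{otherwise.}\end{cases}
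\]
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:all} are proved in \S\ref{sec:proof}. The map $S$ is Kashiwara's similarity of crystals \cite{Ka96}; see also \cite{FH}.

The first application is a form of \eqref{eq:song} without the conditions on $l$. The algebras $\mathfrak g$ and $\mathfrak g^\diamond$ have the same Weyl group. A reduced word of $w$, of length $r$, gives initial seeds of $\bA(\mathfrak n(w))$ and $\bA^\diamond(\mathfrak n(w))$, whose $k$-th variables are minors for a fundamental weight $\varpi_{i_k}$. Let $\bx$ and $\bx_\diamond$ be the clusters obtained from them by the same sequence of mutations. Write $\langle\bx^\ba\rangle$ for the element of $\bB$ proportional to $\bx^\ba$, and put $\ell\ba=(l_{i_k}a_k)_k$.

\begin{cor}\label{cor:cluster}
For admissible $\eps$ and $\ba\in\NN^r$,
\[
\dFr({}_\eps\langle\bx_\diamond^\ba\rangle)={}_\eps\langle\bx^{\ell\ba}\rangle,\qquad
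\dSp({}_\eps\langle\bx^\ba\rangle)={}_\eps\langle\bx_\diamond^{\ell^{-1}\ba}\rangle,
\]
where the last term is $0$ if $\ba\notin\ell\NN^r$.
\end{cor}

In type $A_4$ the cluster monomials exhaust $\bB$, so the canonical basis is compatible with both maps at every root of unity. This is the one finite type not covered by the results of \cite{Ro}. For good $\eps$ it already follows from \eqref{eq:song}.

The second application corrects the remaining basis elements, for all $\eps$ at once.

\begin{cor}\label{cor:basis}
Each algebra $\bA$ has a basis $\{\theta_b\}_{b\in\bB}$, unitriangular with respect to $\bB$ and with $\theta_b=b$ for strongly real $b$, such that the formulas of Theorem \ref{thm:all} hold for all elements of these bases and all admissible $\eps$.
\end{cor}

Our method is to study Newton polytopes of basis elements under Feigin homomorphisms. Every vertex of such a polytope determines the basis element (Proposition \ref{prop:vertex}). This is the counterpart of the valuative independence of theta functions, due to Cheung--Magee--Mandel--Muller \cite{CMMM}, and our proof develops the extremal word argument for quiver Hecke algebras (cf.\ \cite{Kl}). The polytopes lie in a space with a skew form. We show that each condition in Theorem \ref{thm:main} says that they have a source and a sink for this form, a property akin to the vanishing of Cao's $F$-invariant \cite{Cao}.

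One natural strengthening is not proved here. If $b$ is not strongly real, then $\dFr({}_1b)\neq{}_\eps b^l$ for all large $l$. We do not know whether $\dFr({}_1b)$ can still be a single basis element for all $l$.

Section 2 contains the background and the proofs of the two theorems. Section 3 contains the proofs of the corollaries and the examples.

\section{Quantum Frobenius maps and Newton polytopes}

\subsection{Quantum groups}\label{sec:qg}

We extend scalars to $\ZZ[q^{\pm1/2}]$ and take specialisations over $\CC$. A specialisation at $\eps$ includes a choice of $\eps^{1/2}$, which is $\eps^{(l+1)/2}$ for good $\eps$. The positive integers $d_i$ need not be coprime.

As in \cite{So}, the product of $\bA$ is dual to the algebra homomorphism
\[
\bU\to\bU\otimes\bU,\qquad e_i^{(n)}\mapsto\sum_sq^{-d_is(n-s)}e_i^{(s)}\otimes e_i^{(n-s)},
\]
where $(x_1\otimes x_2)(y_1\otimes y_2)=q^{-(\wt x_2,\wt y_1)}x_1y_1\otimes x_2y_2$. We also use the associative product $x*y=q^{(\wt x,\wt y)/2}xy$ on $\bA$. For $x$ of weight $\beta$ we have $x^{*n}=q^{(\beta,\beta)n(n-1)/4}x^n$. Hence ${}_\eps x^{*l}={}_\eps x^l$ for good $\eps$.

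We say that $b\in\bB$ \emph{occurs} in an element of $\bA$, or of a specialisation of $\bA$, if its coefficient there is nonzero.

\subsection{Feigin homomorphisms}\label{sec:feigin}

Let $\bi=(i_1,\dots,i_r)$ be any word in $I$. For $\ba\in\NN^r$ put $e^{(\ba)}=e_{i_1}^{(a_1)}\cdots e_{i_r}^{(a_r)}$, and let $e^{(\ba)}=0$ for other $\ba\in\ZZ^r$. Let $\be_1,\dots,\be_r$ be the standard basis of $\RR^r$, and define the skew form
\[
\Lambda(\ba,\bc)=\frac12\sum_{j<k}(\alpha_{i_j},\alpha_{i_k})(a_jc_k-c_ja_k).
\]
Consider the quantum torus with basis $t^\ba$ ($\ba\in\ZZ^r$) and product $t^\ba t^\bc=q^{\Lambda(\ba,\bc)}t^{\ba+\bc}$. The \emph{Feigin homomorphism} (see \cite{Be}) is
\[
\Psi_\bi(x)=\sum_\ba x(e^{(\ba)})\,t^\ba\qquad(x\in\bA).
\]
It satisfies $\Psi_\bi(x*y)=\Psi_\bi(x)\Psi_\bi(y)$. Indeed, in the coproduct of $e^{(\ba+\bc)}$ the term $e^{(\ba)}\otimes e^{(\bc)}$ carries the power of $q$ with exponent
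\[
-\sum_kd_{i_k}a_kc_k-\sum_{j<k}(\alpha_{i_j},\alpha_{i_k})c_ja_k=\Lambda(\ba,\bc)-\tfrac12(\wt e^{(\ba)},\wt e^{(\bc)}).
\]
Monomials span $\bU$, so the maps $\Psi_\bi$ are jointly injective in every specialisation. In particular all specialisations of $\bA$ are domains.

Let $P_\bi(x)\subset\RR^r$ be the convex hull of the support of $\Psi_\bi(x)$. It may be empty, and $P_\bi(xy)=P_\bi(x)+P_\bi(y)$. We omit $\bi$ when it is fixed. A linear form $h$ on $\RR^r$ is \emph{generic} if its coordinates $h_k$ are linearly independent over $\mathbb Q$. If $h$ is generic and $P(x)\neq\emptyset$, let $\tp_h(x)$ be the vertex of $P(x)$ at which $h$ is maximal.

The anti-automorphism of $\bU$ fixing the $e_i$ preserves the canonical basis \cite[14.4.3]{Lu}. Denote its transpose by $x\mapsto x^\star$. Then $\Psi_\bi(x^\star)$ is obtained from the image of $x$ for the reversed word by reversing all exponents. Reversal changes the sign of $\Lambda$, so $\star$ is an anti-automorphism of $\bA$. It therefore preserves strong reality.

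\subsection{Strings and quantum minors}\label{sec:strings}

Identify $\bB$ with the crystal $B(\infty)$ through $e_i\mapsto f_i$. Suppose that $\bi$ is a reduced word of $w$. A \emph{string} is a vector $\bp\in\NN^r$ such that $\tilde e_{i_k}\tilde f_{i_{k+1}}^{p_{k+1}}\cdots\tilde f_{i_r}^{p_r}u_\infty=0$ for all $k$. Let $b_\bp\in\bB$ correspond to $\tilde f_{i_1}^{p_1}\cdots\tilde f_{i_r}^{p_r}u_\infty$. We use two known facts.

\smallskip
(A) \emph{The elements $b\in\bB$ with $\Psi(b)\neq0$ are the $b_\bp$. The lexicographically largest term of $\Psi(b_\bp)$ is $t^\bp$, with coefficient $1$. Every finite subset of $\bB$ consists of such elements for some reduced word.} See \cite[\S3.2]{Ka93} and \cite[\S2.4]{Bau}.

\smallskip
(B) \emph{For a dominant weight $\lambda$, the vector $\br(\lambda)$ with entries $\langle\alpha_{i_k}^\vee,s_{i_{k+1}}\cdots s_{i_r}\lambda\rangle$ is a string, and $\Psi(b_{\br(\lambda)})\Psi(b_\bp)\in q^{\ZZ/2}\Psi(b_{\br(\lambda)+\bp})$ for every string $\bp$.} This is Kimura's theorem on multiplication by the quantum minor of $(w\lambda,\lambda)$ in the quantum closed unipotent cell. See \cite[\S6]{Ki12} and \cite[\S4]{KO}.

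\smallskip
By (A), a sum of two strings is a string, and
\begin{equation}\label{eq:lead}
b_{\bp+\bp'}\text{ occurs in }b_\bp*b_{\bp'}\text{ with coefficient }q^{\Lambda(\bp,\bp')}.
\end{equation}
The next lemma also follows from the description of the localised crystal in \cite{KN}.

\begin{lemma}\label{le:string}
For every string $\bp$ there is a dominant $\lambda$ such that $\br(\lambda)-\bp$ is a string.
\end{lemma}

\begin{proof}
Put $\rho=\sum_i\varpi_i$, $w_k=s_{i_{k+1}}\cdots s_{i_r}$ and $\gamma_k=\sum_{s>k}p_s\alpha_{i_s}$. Fix $n_0\geq0$ with $n_0+\langle\alpha_{i_k}^\vee,\gamma_k\rangle\geq0$ for all $k$. All entries of $\br(n\rho)$ are at least $n$, so $\ba=\br(n\rho)-\bp$ lies in $\NN^r$ for large $n$. Let $\mu=(n+n_0)\rho$, and consider $u_k=\tilde f_{i_{k+1}}^{a_{k+1}}\cdots\tilde f_{i_r}^{a_r}u_\mu$ in $B(\mu)\sqcup\{0\}$. If $u_k\neq0$, then
\[
\wt u_k=nw_k\rho+n_0\rho+\gamma_k,\qquad \delta_k:=\langle\alpha_{i_k}^\vee,\wt u_k\rangle\geq\br(n\rho)_k\geq\max(a_k,n).
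\]
By descending induction every $u_k$ is nonzero. It lies in the Demazure crystal $B_{w_k}(\mu)$.

Suppose $\tilde e_{i_k}u_k\neq0$. Then $B_{w_k}(\mu)$ contains the whole $i_k$-string through $u_k$ \cite[Proposition 3.3.5]{Ka93}. Hence $\wt u_k-\delta_k\alpha_{i_k}-w_k\mu$ is a sum of simple roots. This fails for large $n$, because $\wt u_k-w_k\mu$ does not depend on $n$. So $\ba$ is a string for large $n$.
\end{proof}

\subsection{Quantum Frobenius morphisms and their splittings}\label{sec:frob}

Let $\eps$ be any root of unity, $l$ the order of $\eps^2$, and $l_i$ the order of $\eps^{2d_i}$. The algebra $\mathfrak g^\diamond$ has simple roots $l_i\alpha_i$, simple coroots $\alpha_i^\vee/l_i$ and fundamental weights $l_i\varpi_i$, with the restricted bilinear form \cite[2.2.4--2.2.5]{Lu}. Its Cartan matrix is $(a_{ij}l_j/l_i)$. We call $\eps$ \emph{admissible} if there are algebra homomorphisms
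\[
\Fr:\bU_\eps\to\bU^\diamond_\eps,\quad e_i^{(n)}\mapsto e_i^{(n/l_i)},\qquad
\Fr':\bU^\diamond_\eps\to\bU_\eps,\quad e_i^{(n)}\mapsto e_i^{(nl_i)},
\]
where $e_i^{(n/l_i)}=0$ if $l_i\nmid n$. By \cite[35.1.7--35.1.8]{Lu} this holds under the assumptions of \cite[35.1.2]{Lu}, for instance for every $\eps$ in types $ADE$. It also holds for good $\eps$; see \cite{Lu,Mc} and \cite[\S2.7]{So}. For good $\eps$, the algebra $\bU^\diamond$ is $\bU$ with $q$ replaced by $q^{l^2}$. We then identify $\bA^\diamond_\eps$ with $\bA_1$ and $\bB_\diamond$ with $\bB$.

For a word $\bi$ put $\ell\ba=(l_{i_k}a_k)_k$. The definitions give $\dSp\circ\dFr=\mathrm{id}$ and
\begin{gather}
\Psi(\dFr x)=\sum_\ba x(e^{(\ba)})\,t^{\ell\ba},\qquad
\Psi^\diamond(\dSp y)=\sum_\ba y(e^{(\ell\ba)})\,t^\ba,\label{eq:frob}\\
\Lambda^\diamond(\ba,\bc)=\Lambda(\ell\ba,\ell\bc).\label{eq:form}
\end{gather}

\subsection{Vertices of Newton polytopes}\label{sec:vertex}

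Fix a word $\bi$. Let $C\subset\ZZ^r$ be the monoid generated by the vectors $\be_k-\be_j$ with $j<k$ and $i_j=i_k$. Inequalities between Laurent series are meant coefficientwise.

\begin{lemma}\label{le:klr}
Suppose that all $d_i=1$. Let $h$ be a linear form with no zero on $C\setminus\{0\}$, and let $b\in\bB$ satisfy $\Psi(b)\neq0$.
\begin{enumerate}
\item[(a)] The form $h$ attains its maximum on the support of $\Psi(b)$ at a single point $\ba$. We have $b(e^{(\ba)})=1$, and $\ba$ determines $b$.
\item[(b)] Suppose $h<0$ on $C\setminus\{0\}$. For each $\bv\in\ZZ^r$ there is $f_\bv\in\NN((q))$, independent of $b$, such that $0\leq b(e^{(\ba+\bv)})\leq q^{-\Lambda(\ba,\bv)}f_\bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the quiver Hecke algebra over $\CC$ of weight $\wt b$. Let $1_\ba$ be the idempotent of the sequence $(i_1^{a_1},\dots,i_r^{a_r})$, and let $H_\ba\subset1_\ba R1_\ba$ be the tensor product of the nil Hecke algebras of its $r$ blocks. Up to shift, $H_\ba$ has a unique graded simple module, of graded dimension $[\ba]!=\prod_k[a_k]!$. By \cite{VV,Rou}, $b$ corresponds to a self-dual graded simple $R$-module $L$, with
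\[
\dim_q1_\ba L=[\ba]!\;b(e^{(\ba)}).
\]

We recall the Mackey filtration (\cite[Proposition 2.18]{KhL}, \cite[\S2]{Kl}). Consider the matrices $\bn=(n_{jk})\in\NN^{r\times r}$ with row sums $\ba$, column sums $\bc$, and $n_{jk}=0$ unless $i_j=i_k$. Let $w_\bn$ be the shortest permutation carrying $n_{jk}$ strands from block $j$ of $\ba$ to block $k$ of $\bc$. We say that these strands have type $(j,k)$. Strands of types $(j,k)$ and $(j',k')$ cross exactly when $(j-j')(k-k')<0$. A reduced expression of $w_\bn$ gives an element $\tau_\bn\in1_\bc R1_\ba$.

The $(H_\bc,H_\ba)$-bimodule $1_\bc R1_\ba$ has a filtration with one subquotient for each $\bn$. This subquotient is generated by $\tau_\bn$, whichever reduced expression is used. It is isomorphic to $H_\bc\otimes_{H_\bn}H_\ba$ shifted by $\deg\tau_\bn$, where $H_\bn$ is the tensor product of the nil Hecke algebras of sizes $n_{jk}$.

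Put
\[
\bn^+=\sum_{j,k}n_{jk}\be_{\max(j,k)},\qquad \bn^-=\sum_{j,k}n_{jk}\be_{\min(j,k)}.
\]
Then $\bn^++\bn^-=\ba+\bc$. The vectors $\bn^+-\ba$ and $\ba-\bn^-$ lie in $C$, and both vanish only if $\bn$ is diagonal. We claim that
\begin{equation}\label{eq:factor}
\text{for either sign, some reduced expression gives }\tau_\bn\in R\,1_{\bn^\pm}R.
\end{equation}
Factor $w_\bn$ by first sorting the strands according to $\max(j,k)$, keeping the initial order in case of a tie. If two strands do not cross in $w_\bn$, their types, taken in order, satisfy $j\leq j'$ and $k\leq k'$. They keep their order in the sorting. So no pair crosses twice and the factorisation is reduced. Its middle idempotent is $1_{\bn^+}$. Sorting by $\min(j,k)$ gives the other sign.

(a) Let $\ba$ and $\bc$ both maximise $h$ on the support. Let $J$ be the two-sided ideal generated by the $1_{\ba'}$ with $h(\ba')>h(\ba)$, so that $JL=0$. If $\bn$ is not diagonal, then $h(\bn^+)$ and $h(\bn^-)$ have average $h(\ba)$ and are not both equal to it. By \eqref{eq:factor} we can then choose $\tau_\bn\in J$. Thus $1_\bc(R/J)1_\ba$ is zero if $\bc\neq\ba$, and is a quotient of $H_\ba$ if $\bc=\ba$.

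Since $L$ is simple, it follows that $\bc=\ba$ and that $1_\ba L$ is a simple $H_\ba$-module. So $b(e^{(\ba)})$ is a power of $q$, equal to $1$ by self-duality. A simple $R/J$-module with $1_\ba L\neq0$ is determined by the $1_\ba(R/J)1_\ba$-module $1_\ba L$. Hence $\ba$ determines $L$.

(b) Put $\bc=\ba+\bv$. The module $1_\bc L=1_\bc R1_\ba L$ has a filtration whose subquotients are quotients of the shifted modules $H_\bc\otimes_{H_\bn}1_\ba L$. If $\bn$ is not upper triangular, then $h(\bn^-)>h(\ba)$, and the subquotient vanishes by \eqref{eq:factor}. For upper triangular $\bn$ we have $\sum n_{jk}(k-j)=\sum_kkv_k$. So the off-diagonal part of $\bn$ ranges over a finite set depending only on $\bv$.

The shifted module has graded dimension $[\bc]!\,q^{\kappa(\bn)}G_\bn$, where
\[
\kappa(\bn)=-\sum_{j<j',\,k>k'}(\alpha_{i_j},\alpha_{i_{j'}})n_{jk}n_{j'k'}-\sum_{j,\;k<k'}n_{jk}n_{jk'}-\sum_{k,\;j<j'}n_{jk}n_{j'k},
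\]
and $G_\bn\in1+q^2\NN[q^2]$ is the product of the Gaussian multinomial coefficients of the rows of $\bn$. We have $G_\bn\leq(1-q^2)^{-|\bn|}$, where $|\bn|$ is the sum of the off-diagonal entries. Up to a term depending only on those entries, $\kappa(\bn)$ equals
\[
-\sum_{j<k}n_{jk}\Big(a_j+a_k+\sum_{j<s<k}(\alpha_{i_j},\alpha_{i_s})a_s\Big)=-\sum_{j<k}n_{jk}\Lambda(\ba,\be_k-\be_j)=-\Lambda(\ba,\bv).
\]
Counting graded composition factors over $H_\bc$ gives the bound.
\end{proof}

We return to an arbitrary symmetrizable $\mathfrak g$.

\begin{prop}\label{prop:vertex}
Let $h$ be generic, and let $b$ range over the elements of $\bB$ with $\Psi(b)\neq0$.
\begin{enumerate}
\item[(a)] The points $\tp_h(b)$ are distinct, and the coefficient of $\Psi(b)$ at $\tp_h(b)$ is $\pm1$.
\item[(b)] Suppose $h_1>\dots>h_r$, and fix $\bv\in\ZZ^r$. For those $b$ with $\Lambda(\tp_h(b),\bv)\leq0$, the coefficient of $\Psi(b)$ at $\tp_h(b)+\bv$ takes only finitely many values.
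\end{enumerate}
\end{prop}

\begin{proof}
We use Lusztig's construction of the canonical basis from a quiver with automorphism \cite[Chapters 11--14]{Lu}. It provides a symmetric Cartan datum $\tilde I$ with an automorphism $\sigma$ whose set of orbits is $I$. The orbit $i$ consists of $d_i$ pairwise orthogonal simple roots, and sending $\alpha_i$ to their sum is an isometry. Replace each letter of $\bi$ by a block listing its orbit, to get a word $\tilde\bi$. For $\ba\in\ZZ^r$ let $\tilde\ba$ have all entries equal to $a_k$ on the $k$-th block. Then $\tilde\Lambda(\tilde\ba,\tilde\bc)=\Lambda(\ba,\bc)$.

The construction also gives an injection $b\mapsto\tilde b$ of $\bB$ into the $\sigma$-fixed part of the dual canonical basis for $\tilde I$, with the following property. The coefficient of $q^n$ in $b(e^{(\ba)})$ is the trace of an operator of finite order on a vector space whose dimension is the coefficient of $q^n$ in $\tilde b(e^{(\tilde\ba)})$. This vector space is the multiplicity space of a shifted simple perverse sheaf in the complex attached to the monomial.

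Let $\tilde h$ have coordinates $h_k/d_{i_k}$ on the $k$-th block, so that $\tilde h(\tilde\ba)=h(\ba)$. The letters in a block are distinct. Hence the block sums $v_k$ of a nonzero element of $\tilde C$ satisfy $\sum_kkv_k>0$, and $\tilde h$ has no zero on $\tilde C\setminus\{0\}$.

By Lemma \ref{le:klr}(a), $\tilde h$ has a unique maximum on the support of $\Psi_{\tilde\bi}(\tilde b)$. Both $\tilde h$ and this support are $\sigma$-invariant, so the maximum is attained at some $\tilde\ba$. The multiplicity space there is one-dimensional and in degree $0$. Hence $b(e^{(\ba)})=\pm1$ and $\ba=\tp_h(b)$. As $\tilde\ba$ determines $\tilde b$, this proves (a).

In (b) we have $\tilde h<0$ on $\tilde C\setminus\{0\}$. By Lemma \ref{le:klr}(b), the Laurent polynomial $\tilde b(e^{(\tilde\ba+\tilde\bv)})$ lies between $0$ and $q^nf_{\tilde\bv}$ for some $n\geq0$. So its part of degree at most $0$ has finitely many possible values. The same holds for the whole polynomial, which is invariant under $q\mapsto q^{-1}$. Its coefficients bound the absolute values of those of $b(e^{(\ba+\bv)})$.
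\end{proof}

In particular $P(b)$ is unchanged by specialisation, and any one nonempty $P_\bi(b)$ determines $b$. By part (a), the highest term in a linear combination of basis elements cannot cancel. Since generic forms are dense, we obtain the following.

\begin{cor}\label{cor:indep}
Let $x$ belong to $\bA$ or to a specialisation of $\bA$. Then $P(x)$ is the convex hull of the polytopes $P(b)$ of the $b$ occurring in $x$. If $P(x)\neq\emptyset$ and $h$ is generic, then some $b$ occurring in $x$ has $\tp_h(b)=\tp_h(x)$. Its coefficient in $x$ equals, up to sign, the coefficient of $\Psi(x)$ at this point.
\end{cor}

\subsection{Dilations}\label{sec:dil}

Define a partial order on $\bB$ by $b'\preceq b$ if $P_\bi(b')\subset P_\bi(b)$ for every word $\bi$. Comparable elements have the same weight.

\begin{prop}\label{prop:S}
Let $\eps$ be admissible. For each $c\in\bB_\diamond$ there is a unique $Sc\in\bB$ with $P_\bi(Sc)=\ell P_\bi(c)$ for all $\bi$. The map $S$ is injective, and
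\begin{equation}\label{eq:tri}
\dFr({}_\eps c)\in{}_\eps(Sc)+\sum_{b\prec Sc}\CC\,{}_\eps b,\qquad
\dSp({}_\eps b)\in\sum_{Sc\preceq b}\CC\,{}_\eps c.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:frob} and Corollary \ref{cor:indep}, if $b$ occurs in $\dFr({}_\eps c)$, then $P_\bi(b)\subset\ell P_\bi(c)$. Likewise, if $c$ occurs in $\dSp({}_\eps b)$, then $\ell P_\bi(c)\subset P_\bi(b)$. Since $\dSp\circ\dFr=\mathrm{id}$, for each $c$ some $b$ has both properties. This $b$ is $Sc$. Uniqueness and injectivity follow from Proposition \ref{prop:vertex}(a). The coefficient of $Sc$ in $\dFr({}_\eps c)$ is $1$ by (A) and \eqref{eq:frob}.
\end{proof}

By (A), the map $S$ sends the element with string $\bp$ to the element with string $\ell\bp$.

\begin{lemma}\label{le:dil}
For $b\in\bB$ and $k\geq1$ there is $b^{[k]}\in\bB$ with $P_\bi(b^{[k]})=kP_\bi(b)$ for all $\bi$.
\end{lemma}

\begin{proof}
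Take a good $\eps$ of order $l=km+1$, where $m$ is a large multiple of $2\prod_id_i$. The elements $Sb$ and $b^l=(b^k)^mb$ have the same polytopes, so $Sb$ occurs in $b^l$ by Corollary \ref{cor:indep}. It therefore occurs in a product $b_1\cdots b_mb$ in which each $b_j$ occurs in $b^k$. For every word,
\[
lP(b)\subset P(b_1)+\dots+P(b_m)+P(b),\qquad P(b_j)\subset kP(b).
\]
Comparing the maxima of linear forms gives $P(b_j)=kP(b)$. Take $b^{[k]}=b_1$.
\end{proof}

\subsection{Sources and sinks}\label{sec:source}

A point $\bm$ of a polytope $P\subset\RR^r$ is a \emph{source} if $\Lambda(\bm,\ba)>0$ for all $\ba\in P\setminus\{\bm\}$. It is a \emph{sink} if $\Lambda(\bm,\ba)<0$ for all such $\ba$. Sources and sinks are vertices. We prove two existence results for them, and then show that they force minimality.

\begin{prop}\label{prop:real}
If $b$ is strongly real, then every nonempty $P_\bi(b)$ has a source and a sink.
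\end{prop}

\begin{proof}
By applying $\star$, it is enough to find a source. We have $b^{*N}\in\bB$ for all $N$, since (A) fixes the scalar. Let $h$ be generic with $h_1>\dots>h_r$, and put $\bg=\tp_h(b)$. Let $E$ be the set of $\bv\neq0$ such that $\bg+\bv$ is in the support of $\Psi(b)$. Then $h<0$ on $E$.

Suppose that $\bg$ is not a source. Among the $\bv\in E$ with $\Lambda(\bg,\bv)\leq0$, choose the one with $h(\bv)$ maximal. It is not a sum of two or more elements of $E$: each summand would have a larger value of $h$, and hence would pair positively with $\bg$. So the coefficient of $\Psi(b^{*N})=\Psi(b)^N$ at $N\bg+\bv$ is
\[
\pm\,b(e^{(\bg+\bv)})\sum_{j=0}^{N-1}q^{(N-1-2j)\Lambda(\bg,\bv)}.
\]
It takes infinitely many values as $N$ varies. This contradicts Proposition \ref{prop:vertex}(b).
\end{proof}

The next proof uses a theorem of Duistermaat and van der Kallen \cite{DK}: if the Newton polytope of a complex Laurent polynomial contains the origin, then some positive power of the polynomial has nonzero constant term. It also uses the regular trace of a quantum torus at a root of unity, as in \cite{NTY}.

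\begin{prop}\label{prop:game}
If $b$ satisfies condition \textup{(c)} of Theorem \ref{thm:main}, then every nonempty $P_\bi(b)$ has a source and a sink.
\end{prop}

\begin{proof}
Put $P=P_\bi(b)$. By the minimax theorem,
\[
\max_{\bm\in P}\min_{\ba\in P}\Lambda(\bm,\ba)=\min_{\ba\in P}\max_{\bm\in P}\Lambda(\bm,\ba)\geq\min_{\ba\in P}\Lambda(\ba,\ba)=0.
\]
So the points $\bm\in P$ with $\Lambda(\bm,P)\geq0$ form a nonempty rational polytope. Choose a rational such $\bm$. We show that it is a source. The same argument with $-\Lambda$ gives a sink.

Let $G$ be the sum of the terms of $\Psi(b)$ on the face $\Lambda(\bm,\cdot)=0$ of $P$. This face contains $\bm$, and we must show that $G$ is a single term. The power $G^l$ is the part of $\Psi(b)^l$ on the same hyperplane. By (c) and \eqref{eq:frob},
\begin{equation}\label{eq:Gl}
{}_\eps G^l\text{ is supported on }l\ZZ^r
\end{equation}
for infinitely many good $\eps$. Let $M$ be the lattice generated by the support of $G$. Note that $\Lambda(\bm,M)=0$.

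\emph{Step 1: $\Lambda$ vanishes on $M$.} The vertex coefficients of $G$ are $\pm1$, so $\bm$ lies in the Newton polytope of ${}_1G$. Choose $k_0\geq1$ with $k_0\bm\in\ZZ^r$ and apply \cite{DK} to $t^{-k_0\bm}\,{}_1G^{k_0}$. We obtain $k\geq1$ such that $t^{k\bm}$ has nonzero coefficient in $G^k$. Take $\eps$ satisfying \eqref{eq:Gl} at which this coefficient does not vanish. There are infinitely many such $\eps$.

Let $T$ be the span of the $t^\ba$ ($\ba\in M$), specialised at $\eps$. It is a domain, and its centre is spanned by monomials. Over the centre it has a finite basis of monomials. Let $K$ be the fraction field of the centre, so that $D=KT$ is a finite-dimensional division algebra over $K$. Left multiplication by $t^\ba$ on $D$ has trace $(\dim_KD)t^\ba$ if $t^\ba$ is central, and trace $0$ otherwise. The monomial $t^{k\bm}$ is central, so $y={}_\eps G^k$ has nonzero trace.

By \eqref{eq:Gl} we have $y^l\in K$. Hence the field $K(y)$ is a Galois extension of $K$, and its Galois group acts on $y$ by a character. The trace of $y$ is nonzero, so this character is trivial and $y$ is central. In particular $t^{k\bu}$ is central for every vertex $\bu$ of the face. This means that $l$ divides $2k\Lambda(\bu,\ba)$ for all $\ba\in M$. Since $l$ can be arbitrarily large, $\Lambda(\bu,M)=0$. The vertices span $M\otimes\mathbb Q$, which proves the claim.

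\emph{Step 2: $G$ is a single term.} Otherwise let $\bu$ and $\bu'$ be the highest and second highest exponents of $G$ for a generic linear form. By Step 1, the coefficient of $G^l$ at $(l-1)\bu+\bu'$ is $\pm l\,b(e^{(\bu')})$. For large $l$ it is nonzero at $\eps$, and $\bu'-\bu\notin l\ZZ^r$. This contradicts \eqref{eq:Gl}.
\end{proof}

\begin{lemma}\label{le:transport}
Let $\bi$ be reduced, let $\bg$ and $\bp$ be strings, and let $\bm$ be a vertex of $P(b_\bg)$. There are $N\geq1$ and $\bu\in NP(b_\bg)+P(b_\bp)$ such that $\Lambda(\bm,\bu)=\Lambda(\bg,\bp)$.
\end{lemma}

\begin{proof}
For a string $\ba$ write $P(\ba)=P(b_\ba)$. By \eqref{eq:lead}, Corollary \ref{cor:indep} and Lemma \ref{le:dil},
\begin{equation}\label{eq:sub}
P(\ba+\ba')\subset P(\ba)+P(\ba'),\qquad P(N\ba)=NP(\ba).
\end{equation}
Choose a generic $h$ with $\tp_h(b_\bg)=\bm$. Put $\bu_N=\tp_h(b_{N\bg+\bp})$ and $\bv_N=\bu_N-N\bm$. By \eqref{eq:sub}, the sequence $h(\bv_N)$ is nonincreasing and $\bu_N\in NP(\bg)+P(\bp)$. Thus
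\[
\bv_N\in P(\bp)+\RR_{\geq0}\,(P(\bg)-\bm).
\]

By Lemma \ref{le:string} there is a string $\bp'$ with $\bp+\bp'=\br(\lambda)$. By (B) and \eqref{eq:sub},
\[
NP(\bg)+P(\br(\lambda))=P(N\bg+\br(\lambda))\subset P(N\bg+\bp)+P(\bp').
\]
So $h(\bv_N)$ is bounded below. The form $h$ is negative on the polyhedral cone $\RR_{\geq0}(P(\bg)-\bm)$ away from the origin. Hence the lattice points $\bv_N$ lie in a finite set, and the sequence is eventually constant.

For large $N$ we therefore have $\bu_{N+1}=\bm+\bu_N=\tp_h(b_\bg*b_{N\bg+\bp})$. By Corollary \ref{cor:indep}, the coefficient of $b_{(N+1)\bg+\bp}$ in this product is $\pm q^{\Lambda(\bm,\bu_N)}$. By \eqref{eq:lead} it is $q^{\Lambda(\bg,\bp)}$. Take $\bu=\bu_N$.
\end{proof}

\begin{prop}\label{prop:min}
If every nonempty $P_\bi(b)$ has a source and a sink, then $b$ is minimal for $\preceq$.
\end{prop}

\begin{proof}
Let $b'\preceq b$. By (A), choose a reduced word for which $b=b_\bg$ and $b'=b_\bp$. Apply Lemma \ref{le:transport} to the source $\bm$ and to the sink $\bm'$ of $P(b)$. Since $P(b')\subset P(b)$, the resulting points $\bu$ and $\bu'$ lie in positive multiples of $P(b)$. Hence
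\[
0\leq\Lambda(\bm,\bu)=\Lambda(\bg,\bp)=\Lambda(\bm',\bu')\leq0.
\]
Write $\bu=N\ba+\ba'$ with $\ba\in P(b)$ and $\ba'\in P(b')$. Then $\Lambda(\bm,\ba')=0$, so $\ba'=\bm$. Thus $P(b')$ contains the vertex $\bm$ of $P(b)$, and $\tp_h(b')=\tp_h(b)$ for a suitable generic $h$. Proposition \ref{prop:vertex}(a) gives $b'=b$.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:proof}

We add two conditions to those of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(d)] Every nonempty $P_\bi(b)$ has a source and a sink.
\item[(e)] For every $k\geq1$, the element $b^{[k]}$ is minimal for $\preceq$.
\end{enumerate}

\begin{prop}\label{prop:equiv}
Conditions \textup{(a)--(e)} are equivalent.
\end{prop}

\begin{proof}
Each of (a) and (c) implies (d), by Propositions \ref{prop:real} and \ref{prop:game}. Condition (d) passes from $b$ to $b^{[k]}$, so it implies (e) by Proposition \ref{prop:min}.

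Assume (e). By Corollary \ref{cor:indep}, every $b'$ occurring in $b^{*k}$ satisfies $b'\preceq b^{[k]}$. So $b^{*k}$ is a multiple of $b^{[k]}$, and (A) gives $b^{*k}=b^{[k]}$. This proves (a). For good $\eps$ we have $Sb=b^{[l]}$, and \eqref{eq:tri} gives
\[
\dFr({}_1b)={}_\eps b^{[l]}={}_\eps b^{*l}={}_\eps b^l.
\]
This is (b), which implies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The map $S$ was constructed in Proposition \ref{prop:S}. By \eqref{eq:form}, the linear map $\ell$ matches the sources and sinks of $P_\bi(c)$ with those of $P_\bi(Sc)$. Proposition \ref{prop:equiv}, applied to $\mathfrak g$ and to $\mathfrak g^\diamond$, shows that $c$ is strongly real if and only if $Sc$ is. In that case $Sc$ is minimal, and \eqref{eq:tri} gives $\dFr({}_\eps c)={}_\eps(Sc)$.

Let $b$ be strongly real, hence minimal. If $b\notin S(\bB_\diamond)$, the second sum in \eqref{eq:tri} is empty and $\dSp({}_\eps b)=0$. If $b=Sc$, then $c$ is strongly real and $\dSp({}_\eps b)=\dSp\dFr({}_\eps c)={}_\eps c$.
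\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence is part of Proposition \ref{prop:equiv}. Let $b$ be strongly real and $\eps$ good. If $b=Sc$, then $c$ is strongly real and $b=c^{[l]}=c^{*l}\in q^\ZZ c^l$. Conversely, if $b\in q^\ZZ c^l$, then $P_\bi(b)=lP_\bi(c)$ for all $\bi$, so $b=Sc$. The last assertion now follows from Theorem \ref{thm:all}.
\end{proof}

\section{Applications and examples}

\subsection{Cluster monomials at arbitrary roots of unity}

We use the quantum cluster structure of \cite{KKKO18,GY}, in the conventions of \cite[\S2.5]{So}. The initial variables are proportional to minors $D(u\varpi_i,\varpi_i)$, where $D(u\lambda,\lambda)(x)=(xv_{u\lambda},v_\lambda)$. The $n$-th power of $D(u\lambda,\lambda)$ is proportional to $D(nu\lambda,n\lambda)$. Each entry $B_{jk}$ of the initial exchange matrix is $0$, or $\pm1$ with $i_j=i_k$, or $\pm a_{i_ji_k}$. Which case occurs depends only on the reduced word. Hence
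\begin{equation}\label{eq:B}
l_{i_j}B^\diamond_{jk}=l_{i_k}B_{jk},
\end{equation}
and this relation is preserved by matrix mutation.

\begin{proof}[Proof of Corollary \ref{cor:cluster}]
We first show, by induction on the number of mutations, that
\begin{equation}\label{eq:Sx}
S\langle x_{\diamond,k}\rangle=\langle x_k^{\,l_{i_k}}\rangle\qquad(1\leq k\leq r).
\end{equation}
Let $u=s_{j_m}\cdots s_{j_1}$ be reduced. The string of $D(u\lambda,\lambda)$ for the word $(j_1,\dots,j_m)$ has entries $\langle\alpha_{j_n}^\vee,s_{j_{n-1}}\cdots s_{j_1}\lambda\rangle$. Take $\lambda=l_i\varpi_i$, the $i$-th fundamental weight of $\mathfrak g^\diamond$. The coroots of $\mathfrak g^\diamond$ are $\alpha_j^\vee/l_j$, so $\ell$ carries the string computed for $\mathfrak g^\diamond$ to the string computed for $\mathfrak g$. This proves \eqref{eq:Sx} for the initial seeds.

Now mutate at $k$, and choose a word for which all the polytopes involved are nonempty. The product $x_kx_k'$ is a combination, with nonzero coefficients, of two distinct cluster monomials $M_+$ and $M_-$. By Corollary \ref{cor:indep},
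\[
P(x_k)+P(x_k')=\operatorname{conv}\big(P(M_+)\cup P(M_-)\big),\qquad P(M_\pm)=\sum_j\max(\pm B_{jk},0)\,P(x_j).
\]
The same holds for $\mathfrak g^\diamond$. By \eqref{eq:B} and induction, $\ell P(M_{\diamond,\pm})=l_{i_k}P(M_\pm)$. Minkowski addition of nonempty polytopes is cancellative, so $\ell P(x'_{\diamond,k})=l_{i_k}P(x_k')$. This proves \eqref{eq:Sx}. Adding polytopes gives $S\langle\bx_\diamond^\ba\rangle=\langle\bx^{\ell\ba}\rangle$.

By Theorem \ref{thm:all}, it remains to show that $\langle\bx^\ba\rangle=Sc$ implies $\ba\in\ell\NN^r$. In this situation $c$ is strongly real. Comparing polytopes gives $c^{*l}=\langle\bx_\diamond^{\ba'}\rangle$, where $a_k'=la_k/l_{i_k}$. Specialise at $q=1$. By \cite[Theorem 1.1]{Ki17}, the domain $\bA^\diamond_1$ is the tensor product of $\bA^\diamond_1(\mathfrak n(w))$ and a connected graded algebra. For the grading by the second factor, ${}_1c^l$ has degree $0$, and hence so does ${}_1c$. Thus ${}_1c\in\bA^\diamond_1(\mathfrak n(w))$, and it is a Laurent polynomial in ${}_1\bx_\diamond$. Its $l$-th power is the monomial ${}_1\bx_\diamond^{\ba'}$, so $l$ divides every $a'_k$. Therefore $l_{i_k}$ divides $a_k$.
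\end{proof}

For good $\eps$ we have ${}_\eps\bx^{l\ba}={}_\eps\langle\bx^{l\ba}\rangle$, so Corollary \ref{cor:cluster} reduces to \eqref{eq:song}.

\subsection{A fully compatible basis}

For quantum theta functions, compatibility with a quantum Frobenius map was proved by Mandel \cite{Ma}. The basis below is more elementary, and it depends on one choice.

\begin{proof}[Proof of Corollary \ref{cor:basis}]
Fix an infinite word in which each $i\in I$ appears infinitely often, and use it for every Cartan datum on $I$. For $b\in\bB$ let $\bs(b)$ be the lexicographically largest finitely supported $\ba$ with $b(e^{(\ba)})\neq0$. The map $\bs$ is injective and $b(e^{(\bs(b))})=1$ \cite[\S2.4]{Bau}. So the matrix $\big(b(e^{(\bs(b'))})\big)$ is unitriangular on any finite subset of $\bB$.

Proposition \ref{prop:S} gives $\bs(Sc)=\ell\bs(c)$. Conversely, suppose $\bs(b)=\ell\ba$ with $\ba$ integral. By \eqref{eq:frob}, $\ba$ is the largest exponent of $\dSp({}_\eps b)$. Hence $\ba=\bs(c)$ for some $c$, and $b=Sc$.

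Let $\theta_b$ be the unique combination of the elements $b'\preceq b$ such that
\[
\theta_b(e^{(\bs(b'))})=\delta_{b,b'}\qquad\text{for all }b'\preceq b.
\]
These conditions also determine $\theta_b$ after specialisation. Since $b'\prec b$ implies $\bs(b')<\bs(b)$, we have $\theta_b\in b+\sum_{b'\prec b}\ZZ[q^{\pm1}]b'$. A strongly real $b$ is minimal, so then $\theta_b=b$.

By \eqref{eq:tri} and \eqref{eq:frob}, the element $\dFr({}_\eps\theta_c)$ satisfies the conditions defining ${}_\eps\theta_{Sc}$. So the two are equal, and $\dSp({}_\eps\theta_{Sc})={}_\eps\theta_c$. Finally let $b\notin S(\bB_\diamond)$. Then $\dSp({}_\eps\theta_b)$ is a combination of the $c$ with $Sc\prec b$, and it vanishes on $e^{(\bs(c))}$ for each of them. By unitriangularity it is zero.
\end{proof}

\subsection{Examples in rank two}\label{sec:sharp}

Let $I=\{1,2\}$, $d_1=d_2=1$ and $a_{12}=a_{21}=-m$ with $m\geq1$. Let $b\in\bB$ be the element of weight $\alpha_1+\alpha_2$ with $b(e_1e_2)=1$ and $b(e_2e_1)=0$. For $m=1$ it is a quantum minor, hence strongly real. For the word $(1,2,1,2)$, the polytope $P(b)$ is the triangle with vertices $\bu_1=\be_1+\be_2$, $\bu_2=\be_1+\be_4$ and $\bu_3=\be_3+\be_4$. We have
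\[
\Lambda(\bu_1,\bu_2)=1,\qquad\Lambda(\bu_2,\bu_3)=1,\qquad\Lambda(\bu_3,\bu_1)=m-2.
\]
For $m\geq2$ the triangle has no source, so $b$ is imaginary.

For any word $\bi$, the coefficients of $\Psi_\bi(b)$ do not depend on $m$. The quantum torus at a good $\eps$ depends only on $m$ modulo $l$. Comparing with $m=1$ through \eqref{eq:frob}, we obtain
\[
\dFr({}_1b)={}_\eps b^l\qquad\text{whenever $l$ divides $m-1$.}
\]
Thus no fixed finite set of good roots of unity detects strong reality in all types.

Finally take $m=2$. By the PBW theorem, the minor $D=D(s_1s_2\varpi_2,\varpi_2)$ spans the part of weight $2\alpha_1+\alpha_2$ in $\sum_w\bA(\mathfrak n(w))$. It vanishes on $e_1^{(2)}e_2$ but not on $e_2e_1^{(2)}$, so $D^\star\neq D$. Hence $D^\star$ is strongly real and lies in no $\bA(\mathfrak n(w))$. Theorems \ref{thm:main} and \ref{thm:all} apply to it, although it is not a cluster monomial of any of these algebras.

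\end{document}
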